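\documentclass[notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Wel}{\operatorname{Wel}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}
\title{Certification Design When the Market Rematches:\\ The Exact Approximation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A certifier offers at most $k$ quality certificates, producers decide which to earn, and the certified goods trade in a competitive market. Haupt, Immorlica and Lucier gave additive approximation schemes for this design problem in markets where trading partners do not depend on the certificates offered. We determine its approximability when they do. For arbitrary values, production costs and transport costs, welfare can be approximated in polynomial time to within any factor below
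\[ \beta=\E\left[\frac{1}{1+\max(Y_1,Y_2)}\right]=0.4762\ldots, \]
where $Y_1,Y_2$ are independent Poisson variables of mean one. Every factor above $\beta$ is NP-hard, even with single-crossing linear-quadratic preferences and metric transport costs. Revenue has the same threshold when types are regular and fees may vary by shipping route. These results follow from an extension of Feige's $1-1/e$ theorem for maximum coverage: for every $d$, we find the exact threshold for selecting $k$ groups of variables in a packing linear program with $d$ nonzeros per column.
\end{abstract}

\section{Introduction}

Buyers of carbon credits, organic milk or plumbing services cannot inspect the quality they pay for, and rely on certificates instead. A certifier can maintain only a limited number of standards. By choosing them, it decides which goods can be traded at all. It does not decide who trades with whom, or at what price. When a new organic standard appears, some farms adopt it and find new customers, their former customers turn to other farms, and the demand for the other standards shifts.

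Haupt, Immorlica and Lucier \cite{HIL} posed the problem of designing certificates with this response in mind. They solved it for a market with one-dimensional types, single-crossing preferences and no trading frictions. In such a market the best producer sells to the most eager consumer, the second best to the second most eager, and so on, whatever the certifier offers. Each pair can then be treated as one agent, and dynamic programming gives an additive FPTAS for both welfare and revenue. The fixed pairing is essential to this approach, and it is easily lost. It fails if agents cannot be ranked by their taste for quality. It also fails if it costs something to ship milk or to send out a plumber.

How well can certificates be designed when the market rematches in response to them? We give an exact answer. We allow arbitrary values, production costs and transport costs, and ask for the slate of at most $k$ certificates that maximizes equilibrium welfare. Certificates can now be complements, so the objective is not submodular. Our main result is that the approximation threshold of this problem is $\beta=0.4762\ldots$. A deterministic polynomial-time algorithm achieves $\beta-\epsilon$ in every market, and achieving $\beta+\epsilon$ is NP-hard. In the hard markets, preferences satisfy all the assumptions of \cite{HIL}, including single-crossing. Metric transport costs are enough to move the problem from an additive FPTAS to the worst case over all preferences.

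The proof goes through a general problem that we call \emph{colored packing}. The variables of a packing linear program are colored, each variable appears in at most $d$ constraints, and only $k$ colors may be used. We show that for every $d$ its threshold is
\begin{equation}\label{eq:beta}
\beta_d=\E\left[\frac{1}{1+\max(Y_1,\dots,Y_d)}\right],\qquad Y_1,\dots,Y_d\text{ independent Poisson}(1).
\end{equation}
The case $d=1$ contains maximum coverage, and $\beta_1=1-1/e$ is Feige's threshold \cite{Feige}. Two-sided markets have $d=2$, and $\beta=\beta_2$. Larger $d$ describes trades that need $d$ parties, as in a supply chain. The main new ingredient is the hard instance. It is a family of perfect matchings, each cut into pieces, such that pieces taken from different matchings always form disjoint biregular graphs. In such a graph the larger side has an excess that no amount of rematching can use.

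We then consider a for-profit certifier. If fees may depend on the shipping route and the types at each location are regular, the threshold for revenue is again $\beta$. If each certificate must carry a single fee, our algorithm gives a logarithmic approximation, and known pricing lower bounds show that this is nearly the best possible.

One natural case is not settled here. With no transport costs and no single-crossing, we only place the welfare threshold between $\beta$ and $1-1/e$.

\subsection{Related Literature}

The closest work is \cite{HIL}, whose model we extend. That paper also surveys the economics of certification, where a central question is how much a certifier chooses to disclose \cite{Lizzeri}. Like \cite{HIL}, we study deterministic certificates. Our downstream market is an assignment game \cite{SS} with a choice of quality \cite{CMN} and transport costs \cite{Samuelson}, and its equilibrium theory is standard.

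Selecting $k$ options for agents who do not compete with each other is the facility location problem of \cite{CFN}, with threshold $1-1/e$ \cite{Feige}. Feige's reduction has been adapted to give Poisson-type thresholds for concave coverage objectives \cite{DMMS,BFF}, all of which are submodular. The outer layer of our reduction follows this line of work. Alijani et al.\ \cite{Alijani} study a two-sided facility location problem with a minimum volume per facility in place of a limit on their number, and obtain bicriteria guarantees. In column-sparse packing integer programs \cite{BKNS} the difficulty is integrality, whereas our variables are continuous.

The constant $\beta$ was found by Bruggmann and Zenklusen \cite{BZ}, who proved that it is the best guarantee of a \emph{monotone} contention resolution scheme for bipartite matchings. Our rounding analysis adapts their rule of dividing an edge by the larger of its endpoint degrees. The difference is that our edges are sampled in correlated groups. Their optimality theorem concerns a class of rounding schemes and is not a computational lower bound. Indeed, when edges are sampled independently, non-monotone schemes achieve at least $0.509$ \cite{NV}. Our lower bound shows that, for grouped edges, $\beta$ limits all polynomial-time algorithms.

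For revenue we use virtual values \cite{MR,Myerson}, the single-price argument of \cite{Guruswami,BHK}, and the hardness of unit-demand pricing \cite{CCKK}. Chawla et al.\ \cite{CRTT} give a PTAS for pricing ordered items without single-crossing. Their market is one-sided, so rematching does not arise.

\subsection{Outline}

Section~\ref{sec:model} sets up the model and Section~\ref{sec:eq} describes its equilibria. Section~\ref{sec:wel} proves the main theorem. Section~\ref{sec:rev} treats revenue.

\section{Model}\label{sec:model}

\paragraph{Market}
There is a finite set $Q$ of quality levels, and there are finitely many types of unit-demand consumers and unit-supply producers. Consumer type $i$ has mass $\mu_i>0$ and value $f_i(q)$ for quality $q$. Producer type $j$ has mass $\mu_j>0$ and cost $g_j(q)$. We say that the market has \emph{unit masses} if all masses equal one. Each type has a publicly known location. Shipping a good from a producer location $a$ to a consumer location $b$ costs $\tau(a,b)\ge0$. Utilities are quasi-linear, and an agent who does not trade gets zero. All data are rational and given explicitly.

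We make no assumption on the shape of $f_i$ and $g_j$, and a quality level may be a vector of attributes. The model of \cite{HIL} has atomless types, $\tau=0$, and qualities in $[0,1]$. Its values are concave, its costs are convex, and both are non-decreasing and single-crossing.

\paragraph{Certification}
Consumers learn quality only from certificates. Verifying a good costs the certifier $c\ge0$. A producer gains nothing by exceeding the requirement of her certificate \cite[Observation 3.1]{HIL}, so we identify a certificate with the quality $q\in Q$ of the goods that carry it. Uncertified goods have quality $0\notin Q$, with $f_i(0)=g_j(0)=0$, and we identify them with not trading.

A \emph{menu} $M$ consists of a \emph{slate} $S\subseteq Q$ and a fee $t(q,a,b)\in[0,\infty]$ for each $q\in S$ and each route $(a,b)$. An infinite fee means that the option is not offered. The menu is \emph{uniform} if fees depend only on $q$. The certifier is given an integer $k$ with $1\le k\le|Q|$ and must keep $|S|\le k$.

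\paragraph{The Competitive Market}
An \emph{allocation} specifies the mass $x_{ijq}\ge0$ of trade between types $i$ and $j$ at quality $q$. It uses only offered options, and at most the available mass of each type. It is an \emph{equilibrium} if there are prices $p(q,a,b)$ at which every agent's choice, including the choice not to trade, is optimal. Here consumer $i$ at $b$ gets $f_i(q)-p(q,a,b)$ from the good $(q,a,b)$. Producer $j$ at $a$ gets $p(q,a,b)-g_j(q)-\tau(a,b)-t(q,a,b)$.

The surplus of this trade is
\[ w_{ijq}=f_i(q)-g_j(q)-\tau(a,b)-c. \]
We write $t_{ijq}$ for its fee. An allocation has welfare $W(x)=\sum x_{ijq}w_{ijq}$ and gives the certifier revenue $R_M(x)=\sum x_{ijq}(t_{ijq}-c)$.

\paragraph{Timeline}
The certifier announces a menu. Producers then choose qualities and buy certificates, and the market clears.

\section{Equilibrium Characterization}\label{sec:eq}

Although individual pairs can no longer be treated as single agents, the market as a whole can.

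\begin{lemma}\label{lem:eq}
An allocation is an equilibrium for $M$ if and only if it maximizes $W(x)-R_M(x)$. In particular, an equilibrium exists.
\end{lemma}
\begin{proof}
By linear programming duality, $x$ is a maximizer if and only if there are numbers $u_i,u_j\ge0$ such that
\begin{equation}\label{eq:dual}
u_i+u_j\ge f_i(q)-g_j(q)-\tau(a,b)-t(q,a,b)
\end{equation}
for every offered trade, with equality when $x_{ijq}>0$, and with $u=0$ for every type that is not fully matched. The utilities in an equilibrium satisfy these conditions. Conversely, given such numbers, let $p(q,a,b)$ be the maximum of $f_i(q)-u_i$ over consumers $i$ at $b$. No good then gives consumer $i$ more than $u_i$, and by \eqref{eq:dual} none gives producer $j$ more than $u_j$. Both bounds are attained whenever \eqref{eq:dual} is tight, so $x$ is an equilibrium.
\end{proof}

Let $\Wel(S)$ be the maximum of $W(x)$ over allocations that use only qualities in $S$.

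\begin{corollary}\label{cor:cost}
No menu with slate $S$ has equilibrium welfare above $\Wel(S)$. If every fee equals $c$, every equilibrium has welfare $\Wel(S)$.
\end{corollary}

A welfare-maximizing certifier therefore seeks $\OPT=\max_{|S|\le k}\Wel(S)$. Rematching makes this objective non-submodular. Suppose masses are one, and the only trades $(i,j,q)$ with positive surplus are $(i_1,j_1,q_1)$, $(i_1,j_2,q_2)$ and $(i_2,j_2,q_3)$, each worth the same amount. Adding $q_3$ to $\{q_2\}$ gains nothing, while adding it to $\{q_1,q_2\}$ doubles welfare.

\section{Welfare-Optimal Certification}\label{sec:wel}

Call a market \emph{linear-quadratic} if it has unit masses, $c=0$, $Q\subset(0,1]$, transport costs given by a metric, and
\[ f_i(q)=\phi_iq,\qquad g_j(q)=q^2/2+(1-\psi_j)q,\qquad \phi_i,\psi_j\in[0,1]. \]
These preferences are strictly single-crossing in $\phi$ and $\psi$, and they meet the other assumptions that \cite{HIL} place on values and costs.

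\begin{theorem}\label{thm:main}
Fix $\epsilon>0$.
\begin{enumerate}
\item[(a)] A deterministic polynomial-time algorithm finds, in every market, a slate $S$ with $|S|\le k$ and $\Wel(S)\ge(\beta-\epsilon)\OPT$.
\item[(b)] It is NP-hard to find such a slate with $\Wel(S)\ge(\beta+\epsilon)\OPT$, even in linear-quadratic markets. This remains true if every level in $(0,1]$ may be certified.
\end{enumerate}
\end{theorem}

\subsection{Reduction to a Colored Packing Problem}

\begin{definition}
An instance of \emph{colored packing with sparsity $d$} consists of a nonnegative matrix $A$ with between one and $d$ nonzeros in each column, a weight $w_e\ge0$ and a color $\kappa(e)\in Q$ for each column $e$, and an integer $k\le|Q|$. The goal is to choose $S\subseteq Q$ with $|S|\le k$ to maximize
\[ \val(S)=\max\{w\cdot x:\ Ax\le\mathbf 1,\ x\ge0,\ x_e=0\text{ whenever }\kappa(e)\notin S\}. \]
\end{definition}

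A market gives an instance with sparsity two and $\val=\Wel$. The rows are the types. Each trade $(i,j,q)$ with positive surplus is a column of color $q$ and weight $w_{ijq}$, with entries $1/\mu_i$ and $1/\mu_j$. The next two subsections prove the following theorem, and Section~\ref{sec:embed} carries its hard instances back to markets.

\begin{theorem}\label{thm:packing}
For every fixed $d\ge1$ and $\epsilon>0$, colored packing with sparsity $d$ has a deterministic polynomial-time $(\beta_d-\epsilon)$-approximation, and a $(\beta_d+\epsilon)$-approximation is NP-hard.
\end{theorem}

Both directions use one estimate. Let $\beta_d(\lambda)$ be the expectation in \eqref{eq:beta} when the Poisson variables have mean $\lambda$. It is decreasing in $\lambda$.

\begin{lemma}\label{lem:poisson}
Let $B_1,\dots,B_n$ be i.i.d.\ random subsets of $[d]$ with $\Pr[s\in B_1]\le\rho$ for all $s$. Let $X_s$ be the number of these sets that contain $s$. Then
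\[ \E\left[\frac1{1+\max_sX_s}\right]\ge\beta_d(n\rho)-nd^2\rho^2. \]
If $|B_1|\le1$ always and $\Pr[s\in B_1]=\rho$ for all $s$, the expectation is also at most $\beta_d(n\rho)+nd^2\rho^2$.
\end{lemma}
\begin{proof}
Let $\alpha=\Pr[B_1\ne\emptyset]\le d\rho$. Replace each $B_h$ by a Poisson$(\alpha)$ number of independent sets, each distributed as $B_1$ conditioned on being nonempty. Bernoulli and Poisson variables of mean $\alpha$ can be coupled to differ with probability at most $\alpha^2$. The replacement therefore changes the expectation by at most $n\alpha^2$.

After the replacement, the numbers of occurrences of the different nonempty subsets of $[d]$ are independent Poisson variables. Each $X_s$ is Poisson with mean at most $n\rho$, and the events $\{X_s\le z\}$ are decreasing in these independent variables. By Harris's inequality \cite{Harris},
\[ \Pr[\max_sX_s\le z]\ge\prod_s\Pr[X_s\le z]\ge\Pr[\mathrm{Poisson}(n\rho)\le z]^d \]
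for every $z$. This proves the first claim. Under the extra hypotheses both inequalities are equalities, which proves the second.
\end{proof}

\subsection{An Approximation Algorithm}

We solve the linear program
\begin{equation}\label{eq:lp}
\begin{aligned}
\text{maximize }\ w\cdot x\quad\text{subject to }\ &Ax\le\mathbf1,\qquad \textstyle\sum_qy_q=k,\qquad x,y\ge0,\\
&\textstyle\sum_{e:\kappa(e)=q}A_{ie}x_e\le y_q\quad\text{for all rows $i$ and colors $q$}.
\end{aligned}
\end{equation}
Its value is at least $\max_{|S|\le k}\val(S)$, as we may take $y$ to be the indicator of an optimal set of exactly $k$ colors. Given an optimal solution $(x,y)$, we draw $k$ colors $q_1,\dots,q_k$ independently from the distribution $y/k$.

Each color comes with a plan $(x_e/y_q)_{\kappa(e)=q}$ that is feasible on its own. The plans of different draws compete for rows, and we scale each variable down according to its most contested row.

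\begin{lemma}\label{lem:round}
We have $\E[\val(\{q_1,\dots,q_k\})]\ge(\beta_d-d^2/k)\,w\cdot x$. For fixed $d$, a set of at most $k$ colors with at least this value can be found deterministically in polynomial time.
\end{lemma}
\begin{proof}
Discard the colors with $y_q=0$, whose columns have $x_e=0$. Put $\ell_{iq}=\sum_{e:\kappa(e)=q}A_{ie}x_e/y_q\in[0,1]$. Given the draws, let draw $h$ \emph{claim} row $i$ with probability $\ell_{iq_h}$, independently over all $h$ and $i$. Let $X_i^h$ be the number of draws other than $h$ that claim $i$. Define
\[ \theta_e^h=\E\left[\frac{1}{1+\max_{i:A_{ie}>0}X_i^h}\;\middle|\;q_1,\dots,q_k\right],\qquad
\hat x_e=\frac{x_e}{y_{\kappa(e)}}\sum_{h:\,q_h=\kappa(e)}\theta_e^h. \]
The vector $\hat x$ uses only drawn colors. It is feasible because, for each row $i$ and with expectations conditional on the draws,
\[ (A\hat x)_i\le\sum_h\ell_{iq_h}\,\E\left[\frac1{1+X_i^h}\right]
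=\E\left[\sum_h\frac{\mathbf 1[h\text{ claims }i]}{1+X_i^h}\right]\le1. \]
The last step holds because the inner sum is one if some draw claims $i$, and zero otherwise.

We now average over the draws. Each draw claims row $i$ with probability $\sum_q(y_q/k)\ell_{iq}=(Ax)_i/k\le1/k$. Lemma~\ref{lem:poisson}, with $n=k-1$ and $\rho=1/k$, gives $\E[\theta_e^h]\ge\beta_d-d^2/k$. Since $\theta_e^h$ does not depend on $q_h$,
\[ \E[\hat x_e]=\frac{x_e}{y_{\kappa(e)}}\sum_{h=1}^k\frac{y_{\kappa(e)}}{k}\,\E[\theta_e^h]\ge(\beta_d-d^2/k)\,x_e. \]

To derandomize, fix the draws one at a time so that the conditional expectation of $w\cdot\hat x$ never falls. Once some draws are fixed, the vector $(X_i^h)_{i:A_{ie}>0}$ is still independent of $q_h$, and it is a sum of $k-1$ independent $0/1$ vectors of length at most $d$. Its distribution has at most $k^d$ points and can be computed by convolution. Each conditional expectation is therefore computable in polynomial time.
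\end{proof}

If $k\ge d^2/\epsilon$ we apply Lemma~\ref{lem:round}, and otherwise we try all sets of $k$ colors. This proves the first half of Theorem~\ref{thm:packing}, and with it Theorem~\ref{thm:main}(a).

\subsection{A Matching Lower Bound}

In our hard instances all weights are one, and $A$ is the incidence matrix of a $d$-partite hypergraph. Each edge has one vertex on each of the $d$ sides, and parallel edges are allowed. A vertex cover of the edges with colors in $S$ bounds $\val(S)$ from above. The following statement therefore implies the second half of Theorem~\ref{thm:packing}.

\begin{proposition}\label{prop:gap}
Fix $d\ge1$ and $\gamma\in(0,1)$ with $1/\gamma$ an integer. Given $k$ and an edge-colored $d$-partite hypergraph with $n$ vertices per side, it is NP-hard to distinguish between these cases.
\begin{itemize}
\item[] \emph{Yes:} the edges of some $k$ colors contain a perfect matching.
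\item[] \emph{No:} the edges of any $k$ colors have a vertex cover of size at most $(\beta_d+7\gamma)n$.
\end{itemize}
\end{proposition}

\paragraph{The gadget}
Fix integers $D\ge d$ and $R$. Let $\mathcal Z$ be the set of $d\times R$ matrices over $[D]$ in which the entries of each column are distinct. The gadget has vertex set $[d]\times\mathcal Z$, where the first coordinate is the side. Write $Z^{s,r}$ for the matrix obtained from $Z$ by exchanging the entries in rows $1$ and $s$ of column $r$. In particular $Z^{1,r}=Z$. For every $Z\in\mathcal Z$ and $r\in[R]$ there is an edge
\[ e(Z,r)=\{(s,Z^{s,r}):s\in[d]\},\qquad\text{whose \emph{class} is }(r,Z_{1r})\in[R]\times[D]. \]
Each map $Z\mapsto Z^{s,r}$ is an involution of $\mathcal Z$. Hence, for every $r$, the classes $(r,1),\dots,(r,D)$ together form a perfect matching. About $D$ classes taken from different matchings do much worse.

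\begin{lemma}\label{lem:gadget}
Suppose $D\ge2d^2/\gamma$, $\gamma D$ is an integer, and $R\ge2D$. Let $C$ be a set of at most $(1+\gamma)D$ classes with distinct first coordinates. Then the edges with class in $C$ have a vertex cover of size at most $(\beta_d+3\gamma)|\mathcal Z|$.
\end{lemma}
\begin{proof}
By adding classes we may assume $|C|=(1+\gamma)D$. Call an edge \emph{active} if its class is in $C$. Call position $(s,r)$ of a matrix $Z$ \emph{marked} if $(r,Z_{sr})\in C$. Each column has at most one marked position, and $e(Z,r)$ is active exactly when $(1,r)$ is marked in $Z$. The \emph{profile} of an active edge $e(Z,r)$ is the vector $z$ in which $z_s$ counts the marked positions in row $s$ of $Z$ outside column $r$.

Consider a vertex $(s,Z')$. The edges through it are $e((Z')^{s,r},r)$ for $r\in[R]$, and such an edge is active exactly when $(s,r)$ is marked in $Z'$. Its profile is then the vector of row counts of marks in $Z'$, with one subtracted in coordinate $s$. This does not depend on $r$. So all active edges through $(s,Z')$ have the same profile $z$, and if there are any, there are exactly $1+z_s$ of them.

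For each profile $z$, choose a side $s$ that maximizes $z_s$, and take the vertices on that side which meet an edge of profile $z$. These vertices cover the edges of profile $z$, and there is one for every $1+\max_sz_s$ such edges. There are $|C||\mathcal Z|/D$ active edges in total, so the cover has size
\[ (1+\gamma)\,|\mathcal Z|\;\E\left[\frac1{1+\max_sX_s}\right], \]
where $X$ is the profile of a uniformly random active edge.

Given the class of that edge, the other columns of its matrix are independent and uniform. Among them, $|C|-1$ can hold a mark, and each of these has a mark in a given row with probability $1/D$. Since $D\le|C|-1\le2D$, Lemma~\ref{lem:poisson} bounds the expectation by $\beta_d+2d^2/D\le\beta_d+\gamma$. Finally, $(1+\gamma)(\beta_d+\gamma)\le\beta_d+3\gamma$.
\end{proof}

\paragraph{The reduction}
A Label Cover instance is a biregular bipartite graph with sides $U,V$ and a map $\pi_{uv}:[L]\to[R]$ on each edge. A labeling $\sigma$ gives each $u\in U$ a label in $[L]$ and each $v\in V$ a label in $[R]$. It satisfies the edge $uv$ if $\pi_{uv}(\sigma(u))=\sigma(v)$.

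\begin{theorem}[\cite{ALMSS,Raz}; see \cite{Feige} for regularity]\label{thm:lc}
For every $\eta>0$ there are constants $L,R$ for which it is NP-hard to distinguish instances where some labeling satisfies all edges from instances where no labeling satisfies more than an $\eta$ fraction.
\end{theorem}

Lemma~\ref{lem:gadget} applies only to a gadget that receives at most $(1+\gamma)D$ classes, so we must stop a solution from spreading its budget unevenly. Two devices achieve this: a color labels a long tuple of vertices, and $D$ ranges over many scales. Set
\[ J=2/\gamma^4,\qquad D_j=2^jd^2/\gamma\ \ (j\in[J]),\qquad T=D_J,\qquad\eta=\gamma/T^4. \]
Take an instance from Theorem~\ref{thm:lc}. By adding unused labels we may assume $R\ge2T$.

The colors are the pairs $(\bu,\ell)\in U^T\times[L]^T$, and $k=|U|^T$. A \emph{query} for $v\in V$ is a pair $(\bu,p)\in U^T\times[T]$ such that $u_p$ is adjacent to $v$. This query \emph{projects} $\ell\in[L]^T$ to $\pi_{u_pv}(\ell_p)\in[R]$. A \emph{test} at scale $j$ is a vertex $v$ together with a sequence of $D_j$ queries $(\bu^\delta,p^\delta)$ for $v$, indexed by $\delta\in[D_j]$. Repetitions are allowed.

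For each test we take a separate copy of the vertex set of the gadget with $D=D_j$. For each $\delta$ and each $\ell\in[L]^T$, let $r$ be the projection of $\ell$ by query $\delta$, and include a copy of every edge of class $(r,\delta)$ in color $(\bu^\delta,\ell)$.

Let $n_j$ be the number of vertices per side created at scale $j$. Replicate each gadget of scale $j$ exactly $\prod_{j'\ne j}n_{j'}$ times. The construction has polynomial size, since $J,T,L,R$ are constants. The test containing a uniformly random vertex is now distributed as follows: $j$ and $v$ are uniform and independent, and the queries are independent uniform queries for $v$. By biregularity, each $\bu^\delta$ is uniform on $U^T$.

Fix a set $S$ of at most $k$ colors. Give each tuple the list $\Lambda(\bu)=\{\ell:(\bu,\ell)\in S\}$. In a test, $S$ \emph{selects} the class $(r,\delta)$ if query $\delta$ projects some member of $\Lambda(\bu^\delta)$ to $r$. The test is \emph{good} if at most $(1+\gamma)D_j$ classes are selected and their first coordinates are distinct.

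\begin{lemma}\label{lem:good}
If no labeling satisfies more than an $\eta$ fraction of the edges, then a random test is good with probability at least $1-4\gamma$.
\end{lemma}
\begin{proof}
Let $\omega(\bu)=|\Lambda(\bu)|$, so that $\E[\omega]\le1$ for uniform $\bu$. Call $\bu$ \emph{light} at scale $j$ if $\omega(\bu)\le\gamma^3D_j$. We bound the probabilities of three events.

\emph{Some queried tuple is not light.} Since the scales double, this has probability at most
\[ \frac1J\sum_jD_j\Pr[\omega>\gamma^3D_j]=\frac1J\,\E\Bigg[\sum_{j:\,D_j<\omega/\gamma^3}D_j\Bigg]\le\frac{2}{J\gamma^3}=\gamma. \]

\emph{The light queried lists have total size above $(1+\gamma)D_j$.} Fix $j$ and write $D=D_j$. Let $\omega'$ equal $\omega$ on light tuples and zero elsewhere. Then $\E[\omega']\le1$ and $\Var(\omega')\le\E[\omega'^2]\le\gamma^3D$.

Put $h_p(u)=\E[\omega'(\bu)\mid u_p=u]-\E[\omega']$. The variables $h_p(u_p)$ are projections of $\omega'-\E[\omega']$ onto mutually orthogonal subspaces, so $\sum_p\E[h_p^2]\le\Var(\omega')$. Let $m_v$ be the mean of $\omega'$ over queries for $v$. Then $m_v-\E[\omega']$ is the average of $h_p(u)$ over all $p$ and all neighbors $u$ of $v$. By Jensen's inequality and biregularity,
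\[ \Var(m_v)\le\frac1T\sum_p\E[h_p^2]\le\frac{\gamma^3D}{T}\le\gamma^3. \]
The queries are independent given $v$. Hence $\frac1D\sum_\delta\omega'(\bu^\delta)$ has mean at most one and variance at most $\Var(\omega')/D+\Var(m_v)\le2\gamma^3$. By Chebyshev's inequality it exceeds $1+\gamma$ with probability at most $2\gamma$.

\emph{Two queries collide.} Fix $j$ again. Say that two queries for $v$ \emph{collide} if both tuples are light and the projections of their lists intersect. Let $\zeta$ be the probability of this for a uniform $v$ and two independent uniform queries.

Define a random labeling. For $u\in U$, choose uniformly a position $p$, a tuple $\bu$ with $u_p=u$, and $\ell\in\Lambda(\bu)$, and assign $\ell_p$. For $v\in V$, choose uniformly a query for $v$ and a member of its list, and assign the projection. If a chosen list is empty, assign any label. On a uniform edge $uv$, the choices at the two endpoints are independent uniform queries for $v$. Light lists have at most $T$ members, so the edge is satisfied with probability at least $\zeta/T^2$. Therefore $\zeta\le\eta T^2$. A test has at most $T^2$ pairs of queries, so some pair collides with probability at most $\eta T^4=\gamma$.

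A test that avoids all three events is good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Suppose $\sigma$ satisfies every edge. Choose the color $(\bu,(\sigma(u_1),\dots,\sigma(u_T)))$ for each $\bu\in U^T$. In a test for $v$, these $k$ colors select the classes $(\sigma(v),\delta)$ for all $\delta$, and these form a perfect matching of the gadget.

Suppose instead that no labeling satisfies more than an $\eta$ fraction, and fix any $k$ colors. Cover the gadgets of good tests using Lemma~\ref{lem:gadget}. Cover each remaining gadget by one of its sides. By Lemma~\ref{lem:good}, this uses at most $(\beta_d+3\gamma)n+4\gamma n$ vertices.
\end{proof}

\subsection{Hardness under Single-Crossing}\label{sec:embed}

In a linear-quadratic market, the best quality for a pair is determined by the sum of their types. This lets us realize any bipartite graph whose colors are differences of vertex heights.

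\begin{lemma}\label{lem:embed}
Let $G$ be a simple bipartite graph with edge weights $\alpha_{ij}\in(0,1]$, and put $\alpha_{ij}=0$ on non-edges. Give each vertex $v$ a height $h(v)\in[N]$. Let $\Delta=1/(16N)$ and $q_\kappa=1/2+\kappa\Delta$. There is a linear-quadratic market, with one consumer per left vertex and one producer per right vertex, in which
\[ w_{ijq}=\frac{\alpha_{ij}\Delta^2}{8}-\frac{(q-q_{h(i)-h(j)})^2}{2}\qquad\text{for all }q\in(0,1]. \]
In particular, $w_{ijq}>0$ only if $ij$ is an edge and $|q-q_{h(i)-h(j)}|<\Delta/2$.
\end{lemma}
\begin{proof}
Give each agent its own location. Let $\phi_i=3/4+h(i)\Delta$ and $\psi_j=3/4-h(j)\Delta$. With $\theta=\phi_i+\psi_j-1=q_{h(i)-h(j)}$, we have
\[ f_i(q)-g_j(q)=\theta^2/2-(q-\theta)^2/2. \]
Set the transport cost between $j$ and $i$ to $\theta^2/2-\alpha_{ij}\Delta^2/8$. Since $\theta\in[7/16,9/16]$, these costs lie in $[1/11,2/11]$. They extend to a metric if we place agents on the same side at distance $1/8$ from each other.
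\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $G$ be a graph from Proposition~\ref{prop:gap} with $d=2$. Number its colors $1,\dots,m$ and let $N=m/\gamma$. Form a graph $G'$ with a vertex $(v,h)$ of height $h$ for each vertex $v$ of $G$ and each $h\in[N]$. For each edge $ij$ of color $\kappa$ and each $h>\kappa$, join $(i,h)$ to $(j,h-\kappa)$ by an edge of color $\kappa$ and weight one, merging duplicates. Apply Lemma~\ref{lem:embed} to $G'$, with any set of quality levels that contains $q_1,\dots,q_m$.

In the Yes case, the perfect matching of $G$ lifts to a matching of $G'$ with at least $(N-m)n$ edges in the same $k$ colors. Offering $q_\kappa$ for each of these colors $\kappa$ gives welfare at least $(1-\gamma)Nn\Delta^2/8$.

In the No case, take any slate of at most $k$ levels. Each level gives positive surplus to edges of at most one color. The edges of these colors have a vertex cover in $G$ of size at most $(\beta+7\gamma)n$, and its $N$ copies form a vertex cover in $G'$. No trade is worth more than $\Delta^2/8$, so welfare is at most $(\beta+7\gamma)Nn\Delta^2/8$. It remains to choose $\gamma$ with $(\beta+7\gamma)/(1-\gamma)<\beta+\epsilon$.
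\end{proof}

If we normalize each side to total mass one, the two cases differ by $\Omega(\Delta^2)$, which is inverse polynomial in the input size. Values and marginal values are at most one. So these markets admit no additive FPTAS unless $\mathrm P=\mathrm{NP}$.

Without transport costs, dropping single-crossing and concavity already makes the problem as hard as maximum coverage. Given sets $S_1,\dots,S_m$, take $Q=[m]$ and $c=0$. For each element $i$ create a consumer with the non-decreasing value $f_i(q)=q+\mathbf1[i\in S_q]$ and a producer with cost $q$. Then $\Wel$ is the coverage function. By \cite{Feige} and Theorem~\ref{thm:main}(a), the threshold for $\tau=0$ lies in $[\beta,1-1/e]$.

\section{Revenue Maximization}\label{sec:rev}

In this section masses are one. Let $\Rev(M)$ be the largest revenue of an equilibrium for $M$. This choice of equilibrium matters little, by a discounting argument attributed to Nisan in \cite{BBHM}. Multiply every margin $t-c$ by $1-\epsilon$, and let $x$ and $x'$ be any equilibria before and after the change. Adding their two optimality conditions from Lemma~\ref{lem:eq} gives $R_M(x')\ge R_M(x)$. So \emph{every} equilibrium of the discounted menu earns at least $(1-\epsilon)\Rev(M)$.

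We first consider a network of single-crossing populations. To treat the two sides alike, write $f_j=-g_j$ for producers.

\begin{definition}
A market with $Q\subset(0,1]$ is \emph{regular} if the consumers at each location, and likewise the producers at each location, are numbered $1,\dots,n$ so that the following holds. The differences $\Delta_i=f_{i+1}-f_i$ are non-decreasing on $Q\cup\{0\}$, and so are the differences $\tilde f_{i+1}-\tilde f_i$ of the \emph{virtual values}
\[ \tilde f_i=f_i-(n-i)\Delta_i\quad(i<n),\qquad\tilde f_n=f_n. \]
\end{definition}

For example, a linear-quadratic market is regular if the types at each location are evenly spaced.

\begin{theorem}\label{thm:rev}
Fix $\epsilon>0$. In regular markets, the optimal revenue from a menu with at most $k$ certificates has a deterministic polynomial-time $(\beta-\epsilon)$-approximation, and a $(\beta+\epsilon)$-approximation is NP-hard.
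\end{theorem}
\begin{proof}
Let $\widetilde W$ and $\widetilde{\Wel}$ denote welfare computed with virtual values. We show that the best revenue from a menu with slate $S$ is $\widetilde{\Wel}(S)$, and that such a menu can be computed in polynomial time. The algorithm then follows from Theorem~\ref{thm:main}(a). Hardness follows from Theorem~\ref{thm:main}(b), because the markets in its proof have one agent per location, so they are regular with $\widetilde{\Wel}=\Wel$.

For the upper bound, take an equilibrium $x$ with utilities $u$, and consider the consumers at one location. Type $i+1$ can copy any purchase of type $i$, and $u_i=0$ if type $i$ is not fully matched. Averaging over the choices of type $i$ gives $u_{i+1}\ge u_i+\sum_{j,q}x_{ijq}\Delta_i(q)$. Since $u_1\ge0$,
\[ \sum_iu_i\ge\sum_{i<n}(n-i)\sum_{j,q}x_{ijq}\Delta_i(q)=\sum_{i,j,q}x_{ijq}\big(f_i(q)-\tilde f_i(q)\big). \]
The same holds for producers. Revenue is $W(x)$ minus the sum of all utilities, so it is at most $\widetilde W(x)\le\widetilde{\Wel}(S)$.

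For the lower bound, compute an integral $x$ with $\widetilde W(x)=\widetilde{\Wel}(S)$ by bipartite matching. Let $q_i$ be the quality traded by agent $i$, with $q_i=0$ for no trade. Suppose agents $i<i'$ on the same side and at the same location have $q_i>q_{i'}$. Exchanging their roles leaves transport costs unchanged, and by regularity it does not lower $\widetilde W$. We may therefore sort each such group so that $q_1\le\dots\le q_n$. With $q_0=0$, define
\[ u_i=\sum_{h<i}\Delta_h(q_h),\qquad P_i=f_i(q_i)-u_i=\sum_{h\le i}\big(f_h(q_h)-f_h(q_{h-1})\big). \]
Then $u_i\ge0$, with equality for agents who do not trade. Monotonicity of the $\Delta_h$ and the $q_h$ gives $f_{i'}(q_i)-u_{i'}\le P_i$ for every $i'$ in the group. In particular, within a group $P_i$ depends only on $q_i$.

For each trade $(i,j,q)$ of $x$, on route $(a,b)$, set $t(q,a,b)=P_i+P_j-\tau(a,b)$. Make all other fees infinite. These fees are at least $c$. To see this, delete the trade, let each agent $h\le i$ in the consumer's group take over the role of agent $h-1$ (with agent $1$ not trading), and do the same in the producer's group. Each $f_h-\tilde f_h$ is non-decreasing, so the two groups lose virtual value at most $P_i+P_j$, while $\tau(a,b)+c$ is saved. Optimality of $x$ gives $P_i+P_j\ge\tau(a,b)+c$.

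The numbers $u$ satisfy \eqref{eq:dual}, with equality on the trades of $x$, so $x$ is an equilibrium. In each group $\sum_iu_i=\sum_i(f_i-\tilde f_i)(q_i)$, so its revenue is $\widetilde W(x)$.
\end{proof}

If fees cannot vary by route, the problem contains unit-demand pricing, and known results determine its approximability up to lower-order factors.

\begin{proposition}
In markets with $n$ agents, a uniform menu with at most $k$ certificates and revenue at least $(\beta-\epsilon)\OPT/(1+\ln n)$ can be found in polynomial time. Unless NP has quasi-polynomial-time algorithms, the best revenue of a uniform menu cannot be approximated in polynomial time within a factor $\log^{1-\epsilon}n$, even in linear-quadratic markets.
\end{proposition}
\begin{proof}
Take the slate $S$ from Theorem~\ref{thm:main}(a). Let $W_r$ be the largest welfare of a matching with at most $r$ trades at qualities in $S$. The increments $\delta_r=W_r-W_{r-1}$ are non-increasing, as in any minimum-cost flow problem. If $\delta_r>0$ and every fee is $c+\delta_r$, then by Lemma~\ref{lem:eq} the best matching with $r$ trades is an equilibrium. It earns $r\delta_r$. The first claim follows from $\Wel(S)=\sum_r\delta_r\le(1+\ln n)\max_rr\delta_r$. Note that $\OPT$ bounds the revenue of every menu with at most $k$ certificates.

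For the second claim, consider unit-demand min-buying pricing. Customer $i$ has a set $S_i\subseteq[m]$ of items and a budget $\alpha_i\in(0,1]$, and buys the cheapest item of $S_i$ if its price is within budget. For every $\epsilon>0$, this problem is hard to approximate within $\log^{1-\epsilon}$ of the total number of customers and items, under the stated assumption \cite{CCKK}.

Represent customer $i$ by a consumer of height $m+1$. For each $\kappa\in S_i$, join her by an edge of weight $\alpha_i$ to a new producer of height $m+1-\kappa$. Apply Lemma~\ref{lem:embed} with $Q=\{q_1,\dots,q_m\}$ and $k=m$. Consumers do not compete for producers, and a trade with a positive fee can occur only along an edge, at that edge's level. By Lemma~\ref{lem:eq}, in the certifier's best equilibrium consumer $i$ generates the lowest fee among $\{q_\kappa:\kappa\in S_i\}$ if it is at most $\alpha_i\Delta^2/8$, and nothing otherwise. Up to scaling this is the pricing instance, and the number of agents is polynomial in its size.
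\end{proof}

\end{document}
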